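# A short proof of the large deviation principle for invariant measures of fractional reaction–diffusion equations on $\mathbb R^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yang recently proved a large deviation principle (LDP) for the invariant measures of fractional reaction–diffusion equations on $\mathbb R^n$ with unbounded multiplicative noise. We derive their theorem from the Boué–Dupuis formula and one mean-square estimate that is uniform in the time horizon. No LDP for trajectories is needed. Compactness of the level sets follows from the lower bound by counting disjoint balls, so no spatial tail estimate or compact embedding is needed either. The proof gives non-asymptotic bounds with explicit constants and removes the restriction $p>4$. The same method gives a short proof of their other theorem, the trajectory LDP uniform over all initial data.

## 1. Introduction

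### 1.1 Setting

Let $H=L^2(\mathbb R^n)$, with norm $\|\cdot\|$, and let $V=H^\alpha(\mathbb R^n)$ with $0<\alpha<1$. We write $|\cdot|$ for the norm of $\ell^2$, and $\|\cdot\|_{\rm HS}$ for the Hilbert–Schmidt norm of operators $\ell^2\to H$. Let $W=(W_k)$ be independent Brownian motions on a filtered probability space satisfying the usual conditions. For $0<\varepsilon<1$ consider

$$
du+A(t,u)\,dt=\sqrt\varepsilon\,\sigma(t,u)\,dW,\qquad A(t,u)=(-\Delta)^\alpha u+\lambda u+F(t,\cdot,u)-g(t). \tag{1}
$$

Our assumptions are those of Wang and Yang [18], except that we allow every $p\ge2$. Put $q=p/(p-1)$. We assume that $\lambda\ge0$, that $g\in L^2_{loc}(\mathbb R;H)$, and that $F$ is continuous with

$$
F(t,x,r)r\ge\lambda_1|r|^p-\psi_1(t,x),\qquad |F(t,x,r)|\le\psi_2(t,x)|r|^{p-1}+\psi_3(t,x),
$$

$$
(F(t,x,r)-F(t,x,r'))(r-r')\ge\lambda_2|r-r'|^p-\psi_4(t,x)|r-r'|^2 .
$$

Here $\lambda_1,\lambda_2>0$, $\psi_1\in L^1_{loc}(\mathbb R;L^1)$, $\psi_2,\psi_4\in L^\infty_{loc}(\mathbb R;L^\infty)$ and $\psi_3\in L^q_{loc}(\mathbb R;L^q)$. The noise coefficient is

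$$
(\sigma(t,u)h)(x)=\sum_k\big(\sigma_{1,k}(t,x)+\kappa(x)\sigma_{2,k}(t,x,u(x))\big)h_k ,
$$

where $\sigma_1\in L^\infty_{loc}(\mathbb R;L^2(\mathbb R^n;\ell^2))$ and $\kappa\in L^2\cap L^\infty$. Each $\sigma_{2,k}$ is measurable, and in its last variable it vanishes at $0$ and is $c_k$-Lipschitz, with $\sum c_k^2<\infty$.

Set

$$
L^2=\|\kappa\|_\infty^2\sum_kc_k^2,\qquad a=\lambda-\|\psi_4\|_\infty,\qquad D(z)=\|(-\Delta)^{\alpha/2}z\|^2+\lambda_2\|z\|_{L^p}^p ,
$$

where $\|\psi_4\|_\infty$ is taken over $\mathbb R^n$ and the time interval in use. Suppressing $t$, the assumptions give

$$
\langle A(u)-A(u'),u-u'\rangle\ge a\|u-u'\|^2+D(u-u'),\qquad \|\sigma(u)-\sigma(u')\|_{\rm HS}\le L\|u-u'\|. \tag{2}
$$

Let $u^\varepsilon(t,\xi)$ be the solution of (1) starting at $\xi\in H$. For $h\in L^2(0,T;\ell^2)$, let $u_h(t,\xi)$ solve the skeleton equation

$$
u_h'+A(t,u_h)=\sigma(t,u_h)h,\qquad u_h(0)=\xi .
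$$

The action of $h$ is $S(h)=\frac12\int_0^T|h|^2dt$. Both kinds of solution have paths in the separable Banach space

$$
E_T=C([0,T];H)\cap L^2(0,T;V)\cap L^p(0,T;L^p(\mathbb R^n)).
$$

### 1.2 Results

Suppose first that the coefficients do not depend on time, that $a>0$, and that $2\varepsilon L^2\le a$. Then the noiseless equation has a unique equilibrium $\bar u$, and (1) has a unique invariant probability measure $\mu^\varepsilon$. We prove both facts in Section 4. Put $b=\|\sigma(\bar u)\|_{\rm HS}$ and define the quasipotential

$$
J(z)=\lim_{\rho\downarrow0}\ \inf\{S(h):T>0,\ h\in L^2(0,T;\ell^2),\ \|u_h(T,\bar u)-z\|<\rho\}.
$$

Write $J^s=\{J\le s\}$. Open and closed balls are denoted by $B$ and $\bar B$.

**Theorem 1 (invariant measures).** *In this autonomous setting, every $J^s$ is compact in $H$. For $s\ge0$ and $\delta>0$ put*

$$
K=K(s,\delta)=\frac{8b^2}{a\delta^2}\,e^{6L^2s/a}.
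$$

*Then, for every $\varepsilon\in(0,1)$ with $2\varepsilon L^2\le a$,*

$$
\mu^\varepsilon\{z:\operatorname{dist}(z,J^s)\ge\delta\}\le e^{Ks}\,e^{-s/\varepsilon}, \tag{3}
$$

$$
\mu^\varepsilon(B(z,\delta))\ge\big(e^{-K(s+1)}-e^{-1/\varepsilon}\big)_+\,e^{-s/\varepsilon}\qquad\text{for all }z\in J^s. \tag{4}
$$

*In particular, $(\mu^\varepsilon)$ satisfies the LDP on $H$ with good rate function $J$.*

This contains every assertion of the title theorem of Wang and Yang [18, Theorem 5.6]. Their two local bounds follow from (3), and from (4) with $s=J(z)$.

For the second theorem the coefficients may depend on time and $a$ may have either sign. Fix $T>0$. For $\phi\in E_T$ put

$$
I_\xi(\phi)=\inf\{S(h):u_h(\cdot,\xi)=\phi\},\qquad I^s_\xi=\{I_\xi\le s\}.
$$

**Theorem 2 (trajectories).** *Let $p>4$. Every $I_\xi^s$ is compact in $E_T$. For $s_0,\delta>0$ there is $K<\infty$ such that, for all $\xi\in H$, $\varepsilon\in(0,1)$, $s\in[0,s_0]$ and $\phi\in I_\xi^{s_0}$,*

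$$
\mathbb P\big(\operatorname{dist}_{E_T}(u^\varepsilon(\cdot,\xi),I^s_\xi)\ge\delta\big)\le e^{Ks}e^{-s/\varepsilon},
$$

$$
\mathbb P\big(\|u^\varepsilon(\cdot,\xi)-\phi\|_{E_T}<\delta\big)\ge\big(e^{-K(s_0+1)}-e^{-1/\varepsilon}\big)_+\,e^{-I_\xi(\phi)/\varepsilon}.
$$

Applying $\varepsilon\log$ gives the Freidlin–Wentzell LDP in $E_T$, uniformly over all $\xi\in H$. This is [18, Theorem 4.1]. Theorem 2 is not used in the proof of Theorem 1.

### 1.3 Previous work

LDPs for invariant measures of reaction–diffusion equations on bounded domains were proved by Sowers [14] and by Cerrai and Röckner [5]. Wang [17] treated unbounded domains with additive noise. Salins [13] proved a trajectory LDP uniform over all initial data on bounded domains.

For (1), the only earlier proof of the stationary LDP that we know is that of [18]. It has four parts:

1. an $L^\infty$ estimate independent of the initial datum, whose square is integrable in time when $p>4$;
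2. weak-to-strong continuity of $h\mapsto u_h$, which rests on spatial tail estimates and local compactness from earlier work;
3. the trajectory LDP uniform over all of $H$, obtained from a criterion of Salins [12];
4. a Markov iteration over a number of time intervals of order $1/\varepsilon$.

Two other methods are available for related equations. Gao, Liu, Sun and Zheng [6], and Liu, Tang and Zhang [10], prove an LDP for stationary solutions on the whole time axis and then apply the contraction principle. Their hypotheses exclude general noise coefficients of linear growth.

Bai, Feng and Zhao [1] combine a trajectory LDP uniform on bounded sets with stationary exponential norm estimates. They need no contraction. They do assume that controlled states from bounded initial sets are relatively compact at a positive time, which is not available on $\mathbb R^n$. All three papers also cover equations that we do not treat.

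### 1.4 What is new

Our proof of Theorem 1 uses none of the four parts above. It also needs no stationary solution and no separate exponential estimate. It rests on two observations.

* Started at $\bar u$, the controlled stochastic solution and the skeleton differ by $O(\varepsilon)$ in mean square, uniformly in the horizon $T$. The variational formula then gives both large deviation bounds for $u^\varepsilon(T,\bar u)$ with constants independent of $T$. We let $T\to\infty$ at fixed $\varepsilon$.
* The resulting lower bound is uniform over all points reachable with action at most $s$. A probability measure has room for only finitely many disjoint balls of a given positive mass, so this set is totally bounded.

The explicit bounds (3)–(4) and the range $2\le p\le4$ go beyond [18].

Several ideas are borrowed. Lemma 3 is a quantitative form of the criterion in [12, Theorem 2.13], and we prove it in full. The variational formula was applied to terminal values uniformly in $T$ in [1], in order to bound stationary norm tails. The counting argument is familiar from Gaussian small-ball theory [8]. The estimate in Lemma 5, which is needed only for Theorem 2, is due to [18]; we give a shorter proof.

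## 2. Standard tools

Besides textbook probability and analysis, we quote three facts.

**(a) Well-posedness.** For each $\xi\in H$, equation (1) has a unique adapted solution with paths in $E_T$, the equation holding in $(V\cap L^p)^*$. It satisfies $\mathbb E\sup_{t\le T}\|u^\varepsilon(t,\xi)\|^2<\infty$, and it is a time-homogeneous Markov process in the autonomous case. It is a strong solution: $u^\varepsilon(\cdot,\xi)=G(W)$ for a Borel map $G$ that does not depend on the stochastic basis. The skeleton equation also has a unique solution in $E_T$.

This is the usual theory of monotone equations [9, 11]; see [15, 16] for the present equation.

**(b) Itô's formula [7].** Let $Z$ be adapted with paths in $E_T$, and let $dZ=f\,dt+\Sigma\,dW$. Suppose that the coefficients are progressively measurable and that, almost surely, $f\in L^2(0,T;V^*)+L^q(0,T;L^q)$ and $\int_0^T\|\Sigma\|_{\rm HS}^2dt<\infty$. Then

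$$
d\|Z\|^2=\big(2\langle f,Z\rangle+\|\Sigma\|_{\rm HS}^2\big)dt+2(Z,\Sigma\,dW).
$$

**(c) The variational formula** ([2, 3]; in this form, [4, Theorem 2]). A *control* is a predictable $\ell^2$-valued process $v$ on $[0,T]$ with $S(v)<\infty$ almost surely. Let $X=G(W)$, where $G$ is a Borel map from $C([0,T];\mathbb R^\infty)$ to a separable Banach space $E$. Put

$$
X^v=G\Big(W+\varepsilon^{-1/2}\int_0^\cdot v\,dt\Big).
$$

Then, for every bounded Borel function $f:E\to\mathbb R$,

$$
-\varepsilon\log\mathbb E\,e^{-f(X)/\varepsilon}=\inf_v\mathbb E\big[S(v)+f(X^v)\big]. \tag{5}
$$

**The energy inequality.** Take $X=u^\varepsilon(\cdot,\xi)$ and a control $v$ with $S(v)\le s$ almost surely. By Girsanov's theorem, $X^v$ solves (1) with the additional drift $\sigma(X^v)v$ on the right-hand side.

Define $Y=u_v(\cdot,\xi)$ pathwise. This process is adapted, because $h\mapsto u_h$ is non-anticipating and norm-continuous. Indeed, for $w=u_h-u_k$, (b) and (2) give

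$$
(\|w\|^2)'+2D(w)\le(2|a|+2L|k|+1)\|w\|^2+\|\sigma(u_h)\|_{\rm HS}^2|h-k|^2,
$$

and continuity follows by Gronwall's lemma.

Now put $Z=X^v-Y$, so that $Z(0)=0$. Apply (b) and (2), together with $\|\sigma(X^v)\|_{\rm HS}^2\le2L^2\|Z\|^2+2\|\sigma(Y)\|_{\rm HS}^2$. We obtain

$$
d\|Z\|^2+2D(Z)\,dt\le\big(-2a+2L|v|+2\varepsilon L^2\big)\|Z\|^2dt+2\varepsilon\|\sigma(Y)\|_{\rm HS}^2\,dt+dM, \tag{6}
$$

where $M$ is a continuous local martingale starting at $0$.

## 3. Two elementary lemmas

**Lemma 3.** *Let $X=G(W)$ be as in (c), and let $\Phi:L^2(0,T;\ell^2)\to E$ be Borel. Fix $\varepsilon,\delta>0$ and $s,K\ge0$. Suppose that*

$$
\mathbb P\big(\|X^v-\Phi(v)\|_E>\delta\big)\le K\varepsilon\quad\text{for every control $v$ with $S(v)\le s$ a.s.} \tag{7}
$$

*Let $R=\{\Phi(h):S(h)\le s\}$. Then*

$$
\mathbb P(\operatorname{dist}(X,R)>\delta)\le e^{Ks}e^{-s/\varepsilon}. \tag{8}
$$

*Moreover, for every deterministic $h$ with $S(h)\le s$,*

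$$
\mathbb P(\|X-\Phi(h)\|_E\le\delta)\ge\big(e^{-K(s+1)}-e^{-1/\varepsilon}\big)_+\,e^{-S(h)/\varepsilon}. \tag{9}
$$

*Proof.* For (8), take $f=s\,\mathbf 1_{\{\operatorname{dist}(\cdot,R)\le\delta\}}$. Given any control $v$, let $\tilde v$ be $v$ switched off when its accumulated action reaches $s$. By (7), the event $\{\|X^{\tilde v}-\Phi(\tilde v)\|_E\le\delta\}$ has probability at least $1-K\varepsilon$.

On this event $S(v)+f(X^v)\ge s$. This is clear if $S(v)>s$. Otherwise $v=\tilde v$ for almost every time, so $X^v=X^{\tilde v}$ lies within $\delta$ of $\Phi(\tilde v)\in R$, and $f(X^v)=s$.

The infimum in (5) is therefore at least $s(1-K\varepsilon)$. Hence

$$
\mathbb P(\operatorname{dist}(X,R)>\delta)\le\mathbb E\,e^{-f(X)/\varepsilon}\le e^{Ks-s/\varepsilon}.
$$

For (9), take $f=(s+1)\mathbf 1_{E\setminus\bar B(\Phi(h),\delta)}$ and use the control $v=h$ in (5). By (7),

$$
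\mathbb P(\|X-\Phi(h)\|_E\le\delta)+e^{-(s+1)/\varepsilon}\ge\mathbb E\,e^{-f(X)/\varepsilon}\ge e^{-S(h)/\varepsilon-K(s+1)}.
$$

Since $e^{-(s+1)/\varepsilon}\le e^{-1/\varepsilon}e^{-S(h)/\varepsilon}$, this gives (9). ∎

**Lemma 4.** *Let $R$ be a subset of a Banach space. Suppose that for each $\delta>0$ there are a Borel probability measure $\nu$ and a number $c>0$ such that $\nu(\bar B(z,\delta))\ge c$ for all $z\in R$. Then $\overline R$ is compact.*

*Proof.* Points of $R$ at mutual distances greater than $2\delta$ have disjoint closed $\delta$-balls, so there are at most $1/c$ of them. A maximal such family is a finite $2\delta$-net of $R$. Thus $R$ is totally bounded. ∎

## 4. Proof of Theorem 1

### Step 1. The equilibrium and the invariant measure

By (b), (2) and $2\varepsilon L^2\le a$,

$$
\mathbb E\|u^\varepsilon(t,\xi)-u^\varepsilon(t,\xi')\|^2\le e^{-at}\|\xi-\xi'\|^2 .
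$$

The probability measures on $H$ with finite second moment form a complete space under the quadratic Wasserstein distance. By the last inequality, the transition operators $P_t^*$, $t>0$, are strict contractions of this space. They commute, so they have a common fixed point $\mu^\varepsilon$, and

$$
\operatorname{Law}\,u^\varepsilon(T,\xi)\longrightarrow\mu^\varepsilon\quad\text{weakly as }T\to\infty,\ \text{for every }\xi\in H. \tag{10}
$$

By (10) and dominated convergence, every invariant probability measure equals $\mu^\varepsilon$. For $\varepsilon=0$, the same contraction argument in $H$ gives the unique equilibrium $\bar u$.

### Step 2. An estimate uniform in the horizon

Let $T>0$, let $v$ be a control with $S(v)\le s$, and put $\gamma=L^2s/a$. Take $Y$ and $Z$ as in (6), with $\xi=\bar u$. We claim that

$$
\mathbb E\|Z(T)\|^2\le\frac{8b^2}{a}\,e^{6\gamma}\,\varepsilon . \tag{11}
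$$

First let $y=\|Y-\bar u\|^2$, so that $y(0)=0$ and $\|\sigma(Y)\|_{\rm HS}^2\le2(b^2+L^2y)$. By (2) and Young's inequality,

$$
y'\le-2ay+2|v|\,\|\sigma(Y)\|_{\rm HS}\sqrt y\le\frac{|v|^2}{2a}\|\sigma(Y)\|_{\rm HS}^2\le\frac{|v|^2}{a}(b^2+L^2y).
$$

Gronwall's lemma, applied to $b^2+L^2y$, gives

$$
\|\sigma(Y(t))\|_{\rm HS}^2\le2b^2e^{2\gamma}\qquad(0\le t\le T).
$$

Next, since $2\varepsilon L^2\le a$, the coefficient in (6) satisfies

$$
-2a+2L|v|+2\varepsilon L^2\le-\frac a2+\frac{2L^2}{a}|v|^2 .
$$

We therefore multiply (6) by the integrating factor

$$
\rho(t)=\exp\Big(\frac{at}2-\frac{2L^2}a\int_0^t|v|^2dr\Big),\qquad e^{at/2-4\gamma}\le\rho(t)\le e^{at/2}.
$$

For $t\le T$ this yields

$$
\rho(t)\|Z(t)\|^2\le\frac{8\varepsilon b^2}{a}\,e^{2\gamma}e^{aT/2}+\int_0^t\rho\,dM .
$$

The right-hand side is a nonnegative local martingale, hence a supermartingale. Taking expectations at $t=T$ and using $\rho(T)\ge e^{aT/2-4\gamma}$ proves (11).

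### Step 3. Letting $T\to\infty$

Apply Lemma 3 with $E=H$, $X=u^\varepsilon(T,\bar u)$ and $\Phi(h)=u_h(T,\bar u)$. By (11) and Chebyshev's inequality, (7) holds with $K=K(s,\delta)$ for every $T$. Let

$$
R_s=\{u_h(T,\bar u):T>0,\ h\in L^2(0,T;\ell^2),\ S(h)\le s\}.
$$

A point reached at one horizon is reached at every later horizon with the same action, by first waiting at $\bar u$ with zero control. So (9) applies to each fixed $z\in R_s$ for all large $T$. Also, (8) remains true when $R$ is replaced by the larger set $R_s$.

Now let $T\to\infty$ with $\varepsilon$ fixed. The set in (8) is open and the ball in (9) is closed. Thus (10) and the portmanteau theorem give

$$
\mu^\varepsilon\{\operatorname{dist}(\cdot,R_s)>\delta\}\le e^{Ks}e^{-s/\varepsilon}, \tag{12}
$$

$$
\mu^\varepsilon(\bar B(z,\delta))\ge\big(e^{-K(s+1)}-e^{-1/\varepsilon}\big)_+\,e^{-s/\varepsilon}\qquad(z\in R_s). \tag{13}
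$$

### Step 4. Compactness and conclusion

Given $s$ and $\delta$, fix one admissible $\varepsilon$ with $\varepsilon K(s+1)<1$. The right-hand side of (13) is then positive and independent of $z$. By Lemma 4, $\overline{R_s}$ is compact.

By the definition of $J$, we have $J(z)\le s$ exactly when every ball around $z$ meets $R_r$ for every $r>s$. In other words,

$$
J^s=\bigcap_{r>s}\overline{R_r}.
$$

Hence $J^s$ is compact and contains $R_s$.

The function $K(s,\delta)$ is continuous. To obtain (3), apply (12) with $\delta'<\delta$ and let $\delta'\uparrow\delta$. To obtain (4), let $z\in J^s$, $r>s$ and $\delta'<\delta$. The ball $B(z,\delta)$ contains $\bar B(z',\delta')$ for some $z'\in R_r$. Apply (13) to that ball, and let $r\downarrow s$ and $\delta'\uparrow\delta$.

Finally, let $O$ be open and let $z\in O$ with $J(z)<\infty$. Then (4) with $s=J(z)$ gives

$$
\liminf_{\varepsilon\to0}\varepsilon\log\mu^\varepsilon(O)\ge-J(z).
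$$

Let $C$ be closed and let $0\le s<\inf_CJ$. (If $\inf_CJ=0$ there is nothing to prove.) The compact set $J^s$ is at positive distance from $C$, so (3) gives

$$
\limsup_{\varepsilon\to0}\varepsilon\log\mu^\varepsilon(C)\le-s.
$$

Optimizing over $z$ and $s$ proves the LDP. ∎

**Remark.** The proof used the equation only through (a), (b) and (2) with $D\ge0$. It therefore applies to any strongly monotone equation with Lipschitz Hilbert–Schmidt noise for which (a) and (b) hold.

## 5. Proof of Theorem 2

Fix $T$ and $s_0$, and let $p>4$. In this section, constants may depend on $T$, $s_0$ and the coefficients. They do not depend on $\xi$, on $\varepsilon$, or on the control. Uniformity over all $\xi$ requires one further estimate.

**Lemma 5.** *There is $Q<\infty$ such that*

$$
\int_0^T\|\sigma(t,u_h(t,\xi))\|_{\rm HS}^2\,dt\le Q\qquad\text{whenever }\xi\in H\text{ and }S(h)\le s_0 .
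$$

*Proof.* Let $w=u_h(\cdot,\xi)-u_h(\cdot,0)$. Then $w'+(-\Delta)^\alpha w=f$, where $f\in L^2(0,T;H)+L^q(0,T;L^q)$ collects the damping, reaction and control terms. The assumptions on $F$ and $\sigma$ give, almost everywhere,

$$
fw\le\beta(t)w^2-\lambda_2|w|^p,\qquad\beta(t)=|a|+L|h(t)|.
$$

We rescale $w$ so that the initial datum disappears. Put

$$
\theta(t)=\big(\lambda_2(p-2)t\big)^{1/(p-2)}\exp\Big(-\int_0^t\beta\,dr\Big),\qquad z=\theta w .
$$

Then $\theta\in W^{1,1}(0,T)$, $z(0)=0$, and

$$
z'+(-\Delta)^\alpha z=\tilde f:=\theta f+\theta'w\in L^1(0,T;H)+L^q(0,T;L^q).
$$

Where $|z|>1$, we have $\lambda_2|w|^{p-2}\ge1/((p-2)t)$. On that set, therefore,

$$
\tilde fz\le z^2\Big(\frac1{(p-2)t}-\lambda_2|w|^{p-2}\Big)\le0 .
$$

Let $\pi(r)=\operatorname{sgn}(r)(|r|-1)_+$ be the Stampacchia truncation. We have just shown that $\tilde f\,\pi(z)\le0$ almost everywhere.

To test the equation with $\pi(z)$, convolve it in $x$ with a standard mollifier, obtaining $z_j$ and $\tilde f_j$. Since $q\le2$, Young's convolution inequality gives $z_j\in W^{1,1}(0,T;H)$. The functional $\frac12\|\pi(\cdot)\|^2$ is $C^1$ on $H$, with gradient $\pi(\cdot)$. Since $\pi$ is nondecreasing,

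$$
\big((-\Delta)^\alpha z_j,\pi(z_j)\big)=c_{n,\alpha}\iint\frac{(z_j(x)-z_j(y))\,(\pi(z_j(x))-\pi(z_j(y)))}{|x-y|^{n+2\alpha}}\,dx\,dy\ge0 .
$$

The ordinary chain rule now gives

$$
\tfrac12\|\pi(z_j(t))\|^2\le\int_0^t\!\!\int_{\mathbb R^n}\tilde f_j\,\pi(z_j)\,dx\,dr .
$$

As $j\to\infty$, the two parts of $\tilde f_j$ converge in $L^1(0,T;H)$ and $L^q(0,T;L^q)$, respectively. Since $\pi$ is Lipschitz, $\pi(z_j)\to\pi(z)$ in both $C([0,T];H)$ and $L^p(0,T;L^p)$. Hence

$$
\tfrac12\|\pi(z(t))\|^2\le\int_0^t\!\!\int_{\mathbb R^n}\tilde f\,\pi(z)\,dx\,dr\le0 .
$$

Thus $|z|\le1$, that is, $\|w(t)\|_{L^\infty}\le1/\theta(t)\le Ct^{-1/(p-2)}$.

For $y=\|u_h(\cdot,0)\|^2$, the coercivity of $F$ gives

$$
y'\le\big(2\|\psi_1(t)\|_{L^1}+\|g(t)\|+|h|\,\|\sigma(t,0)\|_{\rm HS}+2L|h|\big)(1+y).
$$

By Gronwall's lemma, $y\le C$. Consequently,

$$
\|\sigma(t,u_h(t,\xi))\|_{\rm HS}^2\le2\|\sigma(t,u_h(t,0))\|_{\rm HS}^2+2\|\kappa\|^2\sum_kc_k^2\,\|w(t)\|_{L^\infty}^2\le C\big(1+t^{-2/(p-2)}\big).
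$$

This is integrable on $(0,T)$ because $p>4$. ∎

### Step 1. Verifying (7)

Take $E=E_T$, $X=u^\varepsilon(\cdot,\xi)$ and $\Phi(h)=u_h(\cdot,\xi)$. Let $v$ be a control with $S(v)\le s_0$. Multiply (6) by

$$
\rho(t)=\exp\Big(-\int_0^t(2|a|+2L|v|+2L^2)\,dr\Big),
$$

which lies between a positive constant and $1$. By Lemma 5,

$$
\Xi(t):=\rho(t)\|Z(t)\|^2+2\int_0^t\rho\,D(Z)\,dr\le2\varepsilon Q+\int_0^t\rho\,dM .
$$

The right-hand side is a nonnegative supermartingale. The maximal inequality gives

$$
\mathbb P\Big(\sup_{t\le T}\Xi(t)>\eta\Big)\le\frac{2\varepsilon Q}{\eta}\qquad(\eta>0).
$$

If $\sup_t\Xi(t)\le\eta$, then $\|Z\|_{E_T}\le C(\eta^{1/2}+\eta^{1/p})$. Choose $\eta$ so that this bound is at most $\delta$. Then (7) holds with $K=2Q/\eta$, for all $\xi\in H$, $\varepsilon\in(0,1)$ and $s\le s_0$.

### Step 2. The level sets

Let $R_{\xi,s}=\{u_h(\cdot,\xi):S(h)\le s\}$. By (9), Lemma 4 applies to this set, with $\nu$ the law of $u^\varepsilon(\cdot,\xi)$ for one sufficiently small $\varepsilon$. So $R_{\xi,s}$ is relatively compact in $E_T$.

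Suppose that $u_{h_j}(\cdot,\xi)\to\phi$ in $E_T$ and $\limsup_jS(h_j)\le s$. Along a subsequence, $h_j\rightharpoonup h$ weakly, with $S(h)\le s$. Continuity of $F$ and its growth bound give

$$
F(\cdot,\cdot,u_{h_j})\to F(\cdot,\cdot,\phi)\quad\text{in }L^q(0,T;L^q).
$$

For each $\varphi\in V\cap L^p$, (2) gives

$$
\sigma(\cdot,u_{h_j})^*\varphi\to\sigma(\cdot,\phi)^*\varphi\quad\text{in }L^2(0,T;\ell^2).
$$

We may therefore pass to the limit in the integrated skeleton equation tested against $\varphi$. By uniqueness, $\phi=u_h(\cdot,\xi)$.

This shows that $R_{\xi,s}$ is closed. Applied to a minimizing sequence for $I_\xi(\phi)$, it also shows that the infimum is attained whenever it is finite. Thus $I_\xi^s=R_{\xi,s}$, and this set is compact. Since $s_0$ was arbitrary, this holds for every $s\ge0$.

### Step 3. Conclusion

The two bounds of Theorem 2 are (8) at level $s$ and (9) at level $s_0$, both applied with $\delta/2$ in place of $\delta$. In (9), take a control $h$ that attains $I_\xi(\phi)$. ∎
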